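\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\ssql}{\mathrm{ssql}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{On stable square length and word measures on classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Puder and Shomroni conjectured that the stable square length of a word
is the slowest rate at which its expected stable characters decay on the
unitary, orthogonal and symplectic groups. We prove the conjectured decay
bound for a class of words that contains every word in which at most one
generator occurs more than three times. Under a further condition, which
can be checked by linear programming, the bound is attained, so that the
whole conjecture holds. The conjecture remains open for general words.
\end{abstract}

\maketitle

\section{Introduction}

Let $w\neq 1$ be an element of a free group, represented by a reduced
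closed path $w:S^1\to\Omega$ in a finite graph. Put independent Haar
elements of $\mathrm U(N)$, $\mathrm O(N)$ or $\mathrm{Sp}(N)$ on the edges
of $\Omega$. For a character $\psi$, denote by $\E_w[\psi]$ its expected
value on the product of these matrices along $w$.
A {\em stable irreducible character of degree $k$} is indexed by a
partition of $k$ or, in the unitary case, by two partitions of total size
$k$. Its dimension has order $N^k$, and $\E_w[\psi]$ is a rational function
of $N$ for large $N$. For $k\geq1$ put
$$\beta(w,\psi)=-\frac1k\deg_N \E_w[\psi],$$
with $\beta=\infty$ if this function is zero.

Consider a compact surface $\Sigma$ without closed components, possibly
non-orientable, and a map $f:\Sigma\to\Omega$ with
$f|_{\partial\Sigma}=w\circ\rho$, where $\rho$ is a covering of $S^1$ with
$k$ sheets. The surface is {\em efficient} if no path between two distinct
points of a fibre of $\rho$ has null-homotopic image. The {\em stable
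square length} $\ssql(w)$ is the infimum of $-\chi(\Sigma)/k$ over
efficient surfaces \cite{Wi,PS}. One may also require $f$ to be
$\pi_1$-injective, as in Wilton's essential maps. For the words considered
here the infimum is the same (section \ref{fill}).

\bigskip

{\bf Conjecture.} (Puder--Shomroni \cite{PS}) For each of the three
families of groups, $\inf_\psi\beta(w,\psi)=\ssql(w)$, and the infimum is
attained.

\bigskip

Call an edge of $\Omega$ {\em light} if $w$ crosses it at most three times,
counting both directions, and {\em heavy} otherwise. Call $w$ {\em tame} if
$\Omega$ can be chosen so that each component of the union of the heavy
edges has first Betti number at most one. For instance, $w$ is tame if one
generator occurs any number of times and each of the others occurs at most
three times.

The stable square length of a tame word is the least cost of a
{\em filling}, a weighted family of discs and annuli defined in section
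\ref{fill}.

\bigskip

{\bf Theorem.} Let $w$ be tame. The following holds for each of the
families $\mathrm U$, $\mathrm O$, $\mathrm{Sp}$.
\begin{itemize}
\item[a).] $\beta(w,\psi)\geq\ssql(w)$ for every non-trivial stable
irreducible character $\psi$.
\item[b).] If no filling of least cost uses an annulus, then
$\beta(w,\psi)=\ssql(w)$ for some $\psi$, and the conjecture holds for $w$.
\end{itemize}

\bigskip

This falls short of the conjecture in two ways: words that are not tame are
not treated, and we have not been able to remove the hypothesis in b).

The proof expands $\E_w[\psi]$ as a sum over splicings of a system of closed
curves. Most terms do not describe efficient surfaces. We group the terms
into clusters, and show that a cluster either contributes zero or can be
traded for a weighted family of efficient pieces with no loss of Euler
characteristic.

\section{Known results.}

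\subsection{Decay bounds}

\begin{itemize}
\item Magee and Puder \cite{MP1,MP2} expressed expected products of traces
as sums over surfaces. For the {\em polynomial} characters of
$\mathrm U(N)$ they obtained $\beta(w,\psi)\geq 2\,\mathrm{scl}(w)$, where
$\mathrm{scl}$ is the stable commutator length.

\medskip

\item Brodsky \cite{Br} improved the bounds for small representations of
$\mathrm U(N)$.

\medskip

\item For all stable characters of $\mathrm U(N)$ and all non-powers $w$,
Magee and de la Salle \cite{MS} proved $\beta(w,\psi)\geq 1/6$. Ta Shma
improved this to $1$ (see \cite{PS,Ta}). Unlike these constants,
$\ssql(w)$ can be arbitrarily large.
\end{itemize}

\subsection{Sharpness}

\begin{itemize}
\item For surface words, $\E_w[\psi]$ is given exactly by the formulas of
Frobenius and Frobenius--Schur. The conjecture also holds for proper
powers, where both sides vanish. See \cite{PS} for both cases.

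\medskip

\item The bound $2\,\mathrm{scl}(w)$ is attained by a polynomial character
\cite{MP1}. Puder and Shomroni \cite{PS} proved an analogous statement for
generalized symmetric groups.
\end{itemize}

\subsection{Tools}

The use of traceless tensors to forbid the pairing of a letter with itself
comes from \cite{Ma,MS}. Cutting surfaces into pieces over vertex groups and
optimizing the number of discs follows \cite{Ca,Ch}. We also use the first
fundamental theorem of invariant theory \cite{We}: invariant tensors are
spanned by pairings of the tensor factors, and these pairings are linearly
independent for large $N$. Finally we need the following result. A
{\em circuit} is a connected subgraph with all degrees equal to two.

\bigskip

{\bf Theorem.} (Seymour \cite{Se}) Let $p$ be a non-negative rational
function on the edges of a finite multigraph. Then $p$ is a non-negative
rational combination of indicator functions of circuits if and only if
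$p(b)\leq p(B\setminus\{b\})$ for every edge cut $B$ and every $b\in B$.

\section{Fillings.}\label{fill}

Let $w$ be tame. Contracting a maximal forest of heavy edges changes
neither $\E_w$ nor $\ssql(w)$. So we assume that the heavy edges are loops,
with at most one loop $x_v$ at each vertex $v$. At a vertex without heavy
loop, read what follows as if $x_v$ were a loop that $w$ never crosses. We
also assume that $w$ crosses a light edge, since otherwise it is a proper
power. Denote by $d_e\leq3$ the number of passages of $w$ through the light
edge $e$.

Between two consecutive passages through light edges, $w$ reads a power
$x_v^{a}$, possibly with $a=0$. This part of $w$ is a {\em corner} at $v$,
and $a$ is its {\em voltage}. The {\em link} $L_v$ is the graph whose
vertices are the ends of light edges at $v$ and whose edges are the corners
at $v$. The voltages define a $\Z$-cover $\tilde L_v$ of $L_v$, which has
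no loops because $w$ is reduced. Put $L_v^n=\tilde L_v/n\Z$. All these
graphs have degrees at most three. Hence a closed walk that repeats no edge
is a circuit, and edge-disjoint circuits are disjoint.

There are two kinds of {\em pieces} at $v$:
\begin{itemize}
\item a {\em disc} is a circuit of $\tilde L_v$;
\item an {\em annulus} is a pair of disjoint circuits of $L_v^n$, for some
$n\geq1$, each of total voltage $\pm n$.
\end{itemize}
The {\em weight} of a piece is the vector that counts its edges above each
corner. A {\em combination} of pieces is a finite linear combination with
non-negative coefficients. Its {\em disc number} $\delta$ is the sum of the
coefficients of the discs. A {\em filling} is a combination of weight $1$
on every corner of $w$. Its {\em cost} is
$$\frac12\sum_{e\ \mathrm{light}}d_e-\delta .$$

\medskip

{\bf Lemma 1.} Consider disjoint circuits of $L_v^n$ whose voltages add up
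to a multiple of $2n$. Their total weight is the weight of a rational
combination of pieces.

\medskip

{\it Proof.} A circuit of voltage zero lifts to a disc. Let the others have
voltages $nm_i$, and let $m$ be the least common multiple of the $|m_i|$.
Their preimage in $L_v^{nm}$ consists of $\sum|m_i|$ disjoint circuits of
voltage $\pm nm$. This number is even. Pair these circuits, and give each
pair the coefficient $1/m$. $\square$

\bigskip

The pieces have a finite description. Let $W_v$ be the Whitehead graph at
$v$. Its vertices are the ends of light edges at $v$ and the two ends
$x^-,x^+$ of $x_v$. Its edges are the passages of $w$ through $v$. The graph
$\tilde L_v$ is obtained from copies $W_v\times\{j\}$, $j\in\Z$, called
{\em levels}, by joining each edge at $x^+$ in level $j$ to the corresponding
edge at $x^-$ in level $j+1$.

A {\em slice} is a non-empty set $A$ of edges of $W_v$ with even degree at
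every vertex. At $x^-$ and $x^+$ it determines two sets $A^-,A^+$ of passages
through $x_v$. Regard $A$ as an arrow from $A^-$ to $A^+$. This defines a
finite directed graph $\mathcal S_v$. A non-negative circulation on
$\mathcal S_v$ gives a weight to each edge of $W_v$. By conservation of
flow, this weight is constant along each corner.

\bigskip

{\bf Lemma 2.} For each non-negative circulation on $\mathcal S_v$ there is
a combination of pieces of the same weight, whose disc number is at least
the flow through the vertex $\emptyset$.

\medskip

{\it Proof.} It is enough to treat a directed cycle. If the cycle passes
through $\emptyset$, put its slices in consecutive levels. They form a
finite non-empty subgraph of $\tilde L_v$ with even degrees, hence a union
of at least one disc. Otherwise, its $n$ slices form a subgraph of $L_v^n$
with even degrees. Since each $|A^+|$ is even, Lemma 1 applies. $\square$

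\bigskip

Conversely, the slices of a piece form a closed walk in $\mathcal S_v$,
which passes through $\emptyset$ if the piece is a disc. So the least cost
is the value of a finite rational linear program. If fillings exist, it is
attained by a rational filling.

\bigskip

{\bf Proposition.} $\ssql(w)$ is the least cost of a filling, and is infinite
if there is no filling. When finite, it is realized by a $\pi_1$-injective
efficient surface.

\medskip

{\it Proof.} Multiply a rational filling by an integer $k$ that clears the
denominators. Realize each piece as a disc or an annulus mapped to the
circle $x_v$. Its boundary alternates between corners and arcs mapped to
$v$. Each of these arcs lies at an end of a light edge $e$, and joins two
distinct passages through $e$. Every passage is used $k$ times. So
$d_e\neq1$, and each pair of passages is joined $k$ times if $d_e=2$, and
$k/2$ times if $d_e=3$. These numbers are the same at the two ends of $e$.
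We can therefore connect the arcs by $kd_e/2$ rectangles mapped to $e$. The
result is a surface $\Sigma$ whose boundary covers $w$ with $k$ sheets, and
$-\chi(\Sigma)/k$ is the cost.

Replace each disc by a segment of the universal cover of $x_v$, each annulus
by the corresponding $n$-fold cover of $x_v$, and each rectangle by an edge.
This gives a factorization $\Sigma\to\Gamma\to\Omega$. The first map is a
homotopy equivalence. The second is an immersion, because a piece visits
each vertex of $\tilde L_v$ or $L_v^n$ at most once. Hence $\Sigma$ is
$\pi_1$-injective, and the two ends of a path with null-homotopic image go
to the same point of $\Gamma$. Distinct points of a fibre of $\rho$ never
do so, since a piece repeats no edge and the two sides of a rectangle are
distinct passages. Thus $\Sigma$ is efficient.

Now let $\Sigma$ be any efficient surface with $k$ sheets. Make $f$
transverse to the midpoints of the light edges. Compress the closed curves
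in their preimage and discard closed components. This preserves efficiency
and does not decrease $\chi$. Cut along the remaining $\frac k2\sum d_e$
arcs. Up to homotopy, each resulting component $Y$ maps to some $x_v$. Let
$n\Z$ be the image of $\pi_1Y$. A lift of $Y$ to the associated cover turns
$\partial Y$ into closed walks in $L_v^n$, where $L_v^0=\tilde L_v$.

These walks use no edge twice. Otherwise a path in $Y$ between the two
copies, corrected by a loop in $Y$, would contradict efficiency. So the
walks are disjoint circuits. If $n=0$ they are discs, and there are at
least $\chi(Y)$ of them. If $n>0$, then $\chi(Y)\leq0$, and Lemma 1 applies
because $\partial Y$ is null-homologous modulo $2$. Adding over all $Y$ and
dividing by $k$ gives a filling of cost at most $-\chi(\Sigma)/k$.
$\square$

\section{A state sum for the traceless projector.}\label{proj}

Until the end of section \ref{sharp}, the group $G$ is $\mathrm O(N)$ or
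$\mathrm U(N)$, and $N$ is large. A {\em strand} stands for a copy of the
standard representation. In the unitary case strands are oriented, the two
orientations stand for this representation and its dual, and all pairings
must respect the orientations.

A {\em bundle} is a finite set of parallel strands. For a pair $s$ of its
strands, let $e_s$ be the operator that {\em splices} them: it replaces them
by a cap followed by a cup. A tensor is {\em traceless} if all the $e_s$
kill it. Denote by $P$ the orthogonal projector onto the traceless tensors.
It commutes with $G$ and with permutations of equally oriented strands.

A sequence $(s_1,\dots,s_m)$ of pairs is {\em admissible} if the picture of
$e_{s_m}\cdots e_{s_1}$ contains no closed loop. Let $c_j\geq1$ be the number
of cups at the outgoing end of $e_{s_j}\cdots e_{s_1}$.

\bigskip

{\bf Lemma 3.} Summing over all admissible sequences, including the empty
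one, we have
$$(P)\hskip1cm P=\sum\Big(-\frac1N\Big)^{m}\,
\frac{e_{s_m}\cdots e_{s_1}}{c_1c_2\cdots c_m}.$$
Moreover, suppose that the strands are divided into groups, and that an
admissible sequence is given in each group. Then the sum of the coefficients
of all shuffles of these sequences is the product of their coefficients.

\medskip

{\it Proof.} The operator $A=\sum_se_s$ is positive semi-definite, and its
kernel is the space of traceless tensors. So $AP=0$, and $Q=P-1$ is a
polynomial in $A$ without constant term. In particular, $Q$ is a combination
of pairings that have a cup. On the span of all pairings, left
multiplication by $A$ has the form $Nc+A'$. Here $c$ multiplies a pairing by
its number of cups, and $A'$ applies those $e_s$ for which $s$ is not one of
its cups. The equation $AP=0$ reads $Q=-(Nc)^{-1}A'(1+Q)$. Iterating it gives
$(P)$.

For the second assertion, write
$$\frac1{c_1\cdots c_m}=\int_{t_1>\dots>t_m>0}
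\exp\Big(-\int_0^\infty c(t)\,dt\Big)\,dt_1\cdots dt_m ,$$
where $c(t)$ is the number of cups of the product of the $e_{s_j}$ with
$t_j>t$. This number is additive over the groups, and the shuffles
correspond to the possible orders of the times. $\square$

\bigskip

{\bf Example.} Take $G=\mathrm O(N)$. For two strands, $(P)$ gives
$P=1-e_{12}/N$. For three strands, all $c_j$ equal $1$, and a sequence is
admissible when consecutive pairs differ. The coefficient of $e_{12}$ is
$$\sum_{m\geq1}\Big(-\frac1N\Big)^m\,\frac{2^{m-1}+2(-1)^{m-1}}3
=-\frac{N+1}{(N-1)(N+2)}.$$

\section{Diagrams that do not vanish.}

A {\em finite diagram} is a finite set of bundles, together with a pairing
of all the ends of strands by {\em arcs}. Its {\em value} is obtained by
putting $P$ on each bundle and contracting along the arcs. Its graph has a
vertex for each end of a bundle, an edge of weight $1$ for each arc, and an
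edge for each bundle, weighted by the number of strands.

\bigskip

{\bf Lemma 4.} If the value of a finite diagram is not zero, then its weight
function is a non-negative combination of circuits that alternate between
bundles and arcs.

\medskip

{\it Proof.} No arc is a loop of the graph, since $P$ would kill it. Suppose
that an edge $b$ of a cut carries more strands than all the other edges of
the cut together. One side of the cut defines an invariant tensor, which is
a combination of pairings of the strands of the cut. Each such pairing joins
two strands of $b$, and is killed by the projector on $b$. So the value would
be zero.

Hence Seymour's theorem applies. At each vertex, the weight of the bundle
equals the total weight of the arcs. It follows that every circuit with
positive coefficient through that vertex uses the bundle. $\square$

\bigskip

A {\em diagram at $v$} consists of a bundle, possibly empty, on each corner
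at $v$, and of a pairing of the ends of strands at each vertex of $L_v$. Its
{\em weight} counts the strands on each corner. To get its value
$\langle D\rangle$, put on a corner of voltage $a$ the operator $P$ followed
by the action of $g^a$, contract, and average over $g\in G$.

\bigskip

{\bf Lemma 5.} If $\langle D\rangle\neq0$, then the weight of $D$ is the
weight of a combination of pieces.

\medskip

{\it Proof.} Since $P$ is idempotent and commutes with $g$, we may put a copy
of it on each edge of $W_v$. Let $U$ be the tensor product of all the strands
that cross $x_v$. Cutting the diagram open along $x_v$ gives a
$G$-equivariant operator $T$ on $U$, and
$$\langle D\rangle=\int_G\tr(gT)\,dg=\tr(T|_{U^G}).$$
So $T$ is not nilpotent on $U^G$. For every $n$ there are therefore pairings
$\pi,\pi'$ with $\langle\pi',T^n\pi\rangle\neq0$. This number is the value
of a finite diagram: it consists of $n$ consecutive levels, joined strand by
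strand, and closed by $\pi$ and $\pi'$ at the two ends. Its bundles are the
parts of the edges of $\tilde L_v$ that lie in these levels.

Apply Lemma 4 to this diagram. Each of the resulting circuits uses a bundle
at most once, and crosses from one level to the next an even number of times.
So it meets each level in a slice or not at all. Let $z_n(A)$ be the number
of occurrences of the slice $A$, counted with the coefficients of the
circuits and divided by $n$. The weight of $z_n$ is that of $D$; in particular
the $z_n$ are bounded.

At a vertex of $\mathcal S_v$ other than $\emptyset$, conservation of flow
can fail only because of circuits that use an arc of $\pi$ or $\pi'$. Their
total coefficient is at most the number of these arcs, which does not depend
on $n$. Hence any limit point of $(z_n)$ is conserved at these vertices, and
so also at $\emptyset$. Apply Lemma 2 to it. $\square$

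\section{Clusters.}

The strands and arcs of a diagram $D$ at $v$ form closed curves, which we call
its {\em faces}. A set $C$ of faces is itself a diagram $D_C$.

Expand every projector of $D$ by $(P)$. Each term splices the faces into new
closed curves. A curve of voltage zero contributes $N$, and a curve of voltage
$n\neq0$ contributes $\tr(g^n)$. Only finitely many products of such traces
occur. Their expectations do not depend on $N$ when $N$ is large, since each
is the trace of a permutation acting on the basis of pairings (compare
\cite{DS}). Write each expectation as a sum, over the partitions of these
curves, of products of joint cumulants.

A {\em state} is thus a choice of admissible sequences, together with a
partition of the resulting curves of non-zero voltage. If it has $m$ splices
and $\ell_0$ curves of voltage zero, it contributes a constant times
$N^{\ell_0-m}$. Join two faces if they are spliced together, or if they
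contain parts of curves from the same block of the partition. The connected
components are the {\em clusters} of the state.

Denote by $\kappa(C)$ the sum of the contributions of the states of $D_C$ that
have a single cluster. It is a Laurent series in $1/N$. By the second part of
Lemma 3,
$$(K)\hskip1cm\langle D_C\rangle=\sum_{\{C_1,\dots,C_r\}}
\kappa(C_1)\cdots\kappa(C_r),$$
where the sum is over all partitions of $C$.

\bigskip

{\bf Lemma 6.} Suppose that $\kappa(C)\neq0$. Then the weight of $D_C$ is the
weight of a combination of pieces with disc number
$\delta\geq\deg\kappa(C)$, and one of the following holds.
\begin{itemize}
\item[i).] $C$ is a single face that lifts to a disc, and $\delta=1$.
\item[ii).] $\delta>\deg\kappa(C)$.
\item[iii).] The combination uses an annulus.
\end{itemize}
Moreover, $\kappa(C)=N+O(1)$ whenever $C$ is a single face that lifts to a
disc.

\medskip

{\it Proof.} Consider $h$ faces connected by $m$ splices. Perform first $h-1$
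splices that form a spanning tree. They produce one curve, and each remaining
splice adds at most one. So the number $\ell$ of resulting curves satisfies
$$(S)\hskip1cm \ell-m\leq2-h .$$
Now take a state of $D_C$ with a single cluster. If the splices alone do not
connect $C$, then each of their components has a curve of non-zero voltage,
and $(S)$ gives $\ell_0-m\leq0$. If they do connect $C$, then $\ell_0-m\leq1$.
Hence $\deg\kappa(C)\leq1$.

Suppose that $\deg\kappa(C)\leq0$. By M\"obius inversion of $(K)$, there is a
partition of $C$ all of whose blocks have non-zero value. Apply Lemma 5 to
each block and add the results. The combination is not empty, so ii) or iii)
holds.

It remains to compute the coefficient of $N$. A state contributes to it only
if $C$ is a single face $F$, there are $m+1$ curves, and all have voltage zero.
In that case, whatever the order in which the splices are performed, each one
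cuts a curve in two. When this happens, the two halves inherit an orientation
from the curve, and their voltages add up to its voltage. It follows that $F$
has voltage zero, so it lifts to a closed walk $\tilde F$ in $\tilde L_v$.
Performing any given splice first, we also see that both halves have voltage
zero. So this splice joins two strands that lie on the same edge of
$\tilde L_v$.

Regard $\tilde F$ as a finite diagram, whose bundles are the edges of
$\tilde L_v$ that it uses. By the second part of Lemma 3, the states whose
splices all stay within these bundles add up to the value of $\tilde F$. Thus
$\kappa(C)$ and the value of $\tilde F$ have the same coefficient of $N$.

If $\tilde F$ repeats no edge, it is a disc and its value is $N$. This gives
i) and the last assertion. If $\tilde F$ repeats an edge and
$\deg\kappa(C)=1$, then Lemma 4 writes the weight of $\tilde F$ as a
combination of closed walks without repeated edges, that is, of discs. Each
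of them uses the repeated edge at most once. Hence $\delta\geq2$, and ii)
holds. $\square$

\section{Proof of inequality $a)$}\label{ineq}

Let $\psi$ have degree $k$. Take a bundle of $k$ strands, and let
$\mathfrak S=S_k$. In the unitary case, if $\psi$ is indexed by partitions of
$k_+$ and $k_-$, orient $k_+$ strands forward and $k_-$ backward, and let
$\mathfrak S=S_{k_+}\times S_{k_-}$. By Schur--Weyl duality for traceless
tensors \cite{We,Ko}, there is an irreducible character $\xi$ of
$\mathfrak S$, independent of $N$, such that
$$\E_w[\psi]=\frac1{|\mathfrak S|}\sum_{\sigma\in\mathfrak S}
\xi(\sigma)Z_\sigma,\hskip1cm Z_\sigma=\E\,\tr(\sigma Pw).$$
Here the random matrix $w$ acts on all the strands of the bundle.

Insert a copy of $P$ at each corner. Averaging over the matrix of a light edge
$e$ gives the orthogonal projector onto the invariants in a product of $d_e$
spaces of traceless tensors. These invariants are spanned by the vectors
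$P^{\otimes d_e}\pi$, where $\pi$ is a pairing of the $kd_e$ strands with no
pair inside a single passage. Their Gram matrix is
$$\langle\pi,P^{\otimes d_e}\pi'\rangle
=N^{kd_e/2}\big(\mathbf 1_{\pi=\pi'}+O(1/N)\big).$$
To see this, use $(P)$ and $(S)$. If $\pi\neq\pi'$, the two pairings form fewer
than $kd_e/2$ closed curves. If $\pi=\pi'$, they form $kd_e/2$ curves, and any
splice joins two different ones. So the Gram matrix is invertible, with inverse
$$M_e(\pi,\pi')=N^{-kd_e/2}\big(\mathbf 1_{\pi=\pi'}+O(1/N)\big).$$

Choose pairings $\pi_e,\pi'_e$ at the two ends of each light edge, and absorb
$\sigma$ into the arcs at one end of one corner. This defines a diagram $D_v$
at each vertex, of weight $k$ on every corner, and
$$Z_\sigma=\sum_{(\pi_e,\pi'_e)}\ \prod_eM_e(\pi_e,\pi'_e)
\prod_v\langle D_v\rangle .$$
By $(K)$, $Z_\sigma$ is a finite sum of terms
$$(T)\hskip1cm\prod_eM_e(\pi_e,\pi'_e)\prod_C\kappa(C),$$
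where the sets $C$ partition the faces of the diagrams $D_v$.

Suppose that such a term is not zero. Add the combinations given by Lemma 6,
whose disc numbers we denote by $\delta_C$, and divide by $k$. The result is a
filling. By the Proposition, the degree of the term is at most
$$-\frac k2\sum_ed_e+\sum_C\deg\kappa(C)\ \leq\
-\frac k2\sum_ed_e+\sum_C\delta_C\ \leq\ -k\cdot\ssql(w).$$
If there is no filling, all terms vanish. This proves a) for $\mathrm U$ and
$\mathrm O$. $\square$

\section{Sharpness of inequality $a)$.}\label{sharp}

{\it Proof of b).} If $\ssql(w)=\infty$, b) follows from a). Otherwise,
consider a term $(T)$ of degree exactly $-k\cdot\ssql(w)$. All the estimates
above are then equalities. So $\pi_e=\pi'_e$ for all $e$, case ii) of Lemma 6
does not occur, and the filling has least cost. By hypothesis, case iii) does
not occur either. Hence every $C$ is a single face that lifts to a disc, and
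the leading coefficient of the term is $1$.

The coefficient of $N^{-k\cdot\ssql(w)}$ in $Z_\sigma$ is therefore a
non-negative integer. It counts the systems of pairings $(\pi_e)$ for which all
faces lift to discs and the number of faces is
$k\big(\frac12\sum d_e-\ssql(w)\big)$.

Take a rational filling of least cost. It consists of discs. Let $\Sigma$ be
the surface built from it in section \ref{fill}. In the unitary case, replace
$\Sigma$ by its orientation double cover, and give its boundary the induced
orientation. Take the sheets of $\partial\Sigma\to S^1$ as strands, and let
$\sigma$ be the monodromy. The rectangles of $\Sigma$ then define a system of
pairings counted above. So the coefficient is positive for this $\sigma$.
Finally, let $\xi$ be the trivial character of $\mathfrak S$, so that $\psi$ is
indexed by one-row partitions. The leading terms of the $Z_\sigma$ cannot
cancel, and $\beta(w,\psi)=\ssql(w)$. $\square$

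\bigskip

{\bf Example.} Put $a_i=100^i$, and consider the following word in the free
group of rank three:
$$w=x^{a_1}y\,x^{a_2}y\,x^{a_3}z\,x^{a_4}z\,x^{a_5}y^{-1}x^{a_6}z^{-1}.$$
Its link is the complete graph $K_4$, with voltages $a_i$. A circuit of the
$\Z$-cover of length at most $10$ crosses each corner equally often in the two
directions. Its projection does not backtrack, so its support contains at
least two independent cycles, hence at least five edges. Thus every disc has
length at least $10$.

Removing an edge from $K_4$ leaves three paths $\alpha_1,\alpha_2,\alpha_3$
with common endpoints. The walk
$\alpha_1\alpha_2^{-1}\alpha_3\alpha_1^{-1}\alpha_2\alpha_3^{-1}$ lifts to a
disc of length $10$. The six discs obtained in this way, each with coefficient
$1/10$, form a filling. Since a filling has total length $6$, this one has
least cost, and no filling of least cost uses an annulus. Hence
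$$\min_\psi\beta(w,\psi)=\ssql(w)=3-\frac6{10}=\frac{12}5 .$$
Here $\mathrm{scl}(w)=\infty$, so the polynomial characters of $\mathrm U(N)$
do not detect this value.

\section{The symplectic groups.}

Magee and Puder \cite{MP2} proved the following duality for non-trivial words
$w_1,\dots,w_l$. As a rational function of $N$, the expectation of
$\tr(w_1)\cdots\tr(w_l)$ over $\mathrm{Sp}(N)\subset\mathrm U(2N)$ is $(-1)^l$
times the orthogonal expectation evaluated at $-2N$.

By \cite{KT}, the stable symplectic character indexed by $\lambda$ is obtained,
up to the sign $(-1)^{|\lambda|}$, from the stable orthogonal character indexed
by the transposed partition $\lambda'$ by replacing every $\tr(g^j)$ with
$-\tr(g^j)$. Hence these two characters have the same exponent $\beta$. The
Theorem for $\mathrm{Sp}$ follows from the Theorem for $\mathrm O$. $\square$

\bigskip

{\bf Remark about this proof.} Tameness is used in two ways. At a light edge,
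a curve that repeats no corner can turn only once, and the number of turns of
each kind is forced. So pieces found separately at the vertices always glue to
an efficient surface. At a heavy loop, the universal cover is a line, so the
ends of a long segment are negligible in Lemma 5. For two heavy loops at one
vertex, the boundary of a ball in the universal cover is not negligible.

\bigskip

{\bf Question.} Can the hypothesis in b) be removed? It would be enough to show
that a cluster of degree zero, whose weight is not that of any combination using
a disc, contributes at leading order only through efficient annuli and M\"obius
bands.

\end{document}
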